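\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{qn}[thm]{Question}
\newtheorem{rem}{Remark}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Lb}{\mathbb{L}}
\title{A short proof of a Cayley-Bacharach theorem, with the optimal bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short, self-contained proof of Banerjee's theorem that small Cayley-Bacharach sets lie on curves of low degree. The proof uses linear algebra and one projection to the plane. It works in every degree and characteristic and gives the optimal bound, which answers a question of Picoco. We then deduce Banerjee's general rate of convergence for motives of discriminant complements.
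\end{abstract}

\section{Introduction}

Let $Z$ be a finite subset of $\PP^r$, $r\ge2$, over an algebraically closed field $\FF$. We call $Z$ \emph{Cayley-Bacharach for $\OO(d)$}, or $CB(d)$, if no form of degree $d$ is nonzero at exactly one point of $Z$. The Cayley-Bacharach theorem of Banerjee (Theorem 1.13 of \cite{B}) says that there is a function $f$, allowed to depend on $r$, such that for $d\gg e$ every $CB(d)$ set with $|Z|<ed-f(e)$ lies on a curve of degree at most $e$.

Our main purpose is to give a simpler proof of this theorem. We do the following:
\begin{enumerate}
\item We prove it with $f(e)=e(e-3)$, without assuming $d\gg e$, and with a curve of degree less than $e$ (Theorem \ref{main}). The whole proof is in Section 2.
\item As an application, we recover the general error bound for discriminant complements, Theorem 1.6 of \cite{B} (Theorem \ref{rate}).
\end{enumerate}
The other motivic results of \cite{B}, on growing dimension and on the leading error term for projective space (Theorems 1.7 and 1.9 there), are not treated here.

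\subsection{Results on Cayley-Bacharach sets}

Curves are reduced but may be reducible, and the empty set is a curve of degree $0$. The following is Question 1.1 of \cite{Pi}.

\begin{qn}\label{q}
Must a $CB(d)$ set with fewer than $e(d-e+3)$ points lie on a curve of degree less than $e$?
\end{qn}

\begin{thm}\label{main}
Let $d\ge0$ and $e\ge1$. If $Z\subseteq\PP^r$ is $CB(d)$ and $|Z|<e(d-e+3)$, then $Z$ lies on a curve of degree less than $e$.
\end{thm}

\begin{rem}
The bound is optimal for $e\le d-e+3$. An $e\times(d-e+3)$ grid in a plane is $CB(d)$ by the classical Cayley-Bacharach theorem. A curve of degree less than $e$ through the grid would have to contain its $e$ rows, which is impossible.
\end{rem}

\subsection{Statement of results on convergence}

Let $X$ be a smooth projective variety of dimension $n\ge1$ over any field, and let $\LL$ be an ample line bundle. Put $V=H^0(X,\LL^d)$, and let $U\subseteq V$ consist of the sections with no singular point. For a finite set $Z$ of geometric points, let $\rho(Z)$ be the rank of the map sending a section to its $1$-jets along $Z$. Let $m(d)$ be the largest $m$ such that $\rho(Z)=(n+1)|Z|$ whenever $|Z|\le m$.

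We work in the Grothendieck ring of varieties, with $\Lb=[\mathbb A^1]$ inverted, completed for the dimension filtration. Following the erratum to \cite{VW}, radicial surjections are taken to preserve classes; this is automatic in characteristic $0$. Put $\zeta_X(s)=\sum_k[\mathrm{Sym}^kX]\Lb^{-sk}$.

\begin{thm}[Banerjee]\label{rate}
There is a constant $C=C(X,\LL)$ such that for $d\gg0$ the class $[U]\Lb^{-\dim V}-\zeta_X(n+1)^{-1}$ has dimension at most $-n\,m(d)+C$.
\end{thm}

\subsection{Earlier work}

Question \ref{q} was answered in the plane by Lopez and Pirola \cite{LP}, for $e=2$ in \cite{BCD}, and for $e\le5$ by Picoco \cite{Pi}. Banerjee starts from the plane case and inducts on $r$ by intersecting cones. He then removes unwanted components using uniform surjectivity of restriction maps, bounds on singularities and genus, and Riemann-Roch. Huang, Kadets and Martin \cite{HKM} also induct from the plane case, and cover all but boundedly many points. Dao and Suresh-Babu \cite{DS} recently proved the related conjecture of Levinson and Ullery \cite{LU}, on covering $Z$ by linear spaces.

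The ingredients of our proof are classical, although we prove each of them. Proposition \ref{dual} goes back to Geramita, Kreuzer and Robbiano \cite{GKR}. Proposition \ref{linear} is the simplest case of a theorem of Eakin and Sathaye \cite{ES}; see also \cite{Ca}. Proposition \ref{drop} is a weak form of the principle that a flat stretch in the $h$-vector produces a base curve, due to Davis \cite{D} in the plane and to Bigatti, Geramita and Migliore \cite{BGM} in general. We replace Gotzmann's theorem by the commuting operators familiar from flat extension theorems \cite{LM}. Removing the points on a hypersurface is a standard step \cite{LU,Pi}. What we add is the induction in Proposition \ref{hilb}, which bounds the Hilbert function of $Z$ rather than its cardinality.

\section{Small Cayley-Bacharach sets lie on curves}

This section proves Theorem \ref{main}. The plan is to show that a Cayley-Bacharach set on no curve of degree less than $e$ imposes, in a suitable range of degrees, at least as many conditions as a plane curve of degree $e$. Adding this bound in two complementary degrees gives the theorem.

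Let $S=\FF[x_0,\dots,x_r]$, with $S_t=0$ for $t<0$. For $Y\subseteq\PP^r$ put $H_Y(t)=\dim S_t/I(Y)_t$. The Hilbert function of a plane curve of degree $e$ is
$$P_e(t)=\sum_{i=0}^t\min(i+1,e).$$
It counts the monomials of degree $t$ in $x,y,z$ not divisible by $z^e$. Sorting these by divisibility by $z^s$ gives
\begin{equation}\label{add}
P_e(t)=P_s(t)+P_{e-s}(t-s)\qquad(0\le s\le e).
\end{equation}

\begin{prop}\label{dual}
If $Z$ is $CB(d)$, then $H_Z(i)+H_Z(d-i)\le|Z|$ for every $i$.
\end{prop}
\begin{proof}
Fix a vector representing each point of $Z$. On $S_d$, evaluation at any one point is a linear combination of the evaluations at the others. A general combination of these relations is a relation $\sum_z c_zf(z)=0$, valid for all $f\in S_d$, with every $c_z\ne0$. The images of $S_i$ and $S_{d-i}$ in $\FF^Z$ are then orthogonal for the nondegenerate form $\sum_z c_zu_zv_z$.
\end{proof}

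In the next two propositions $A=S/J$ for a homogeneous ideal $J$.

\begin{prop}\label{linear}
If $i\ge1$ and $\dim A_i\le i$, then $A_i=\ell A_{i-1}$ for some $\ell\in S_1$.
\end{prop}
\begin{proof}
Suppose not. For each $\ell\in S_1$ pick a nonzero functional $\phi_\ell$ on $A_i$ that kills $\ell A_{i-1}$. We choose $\ell_0,\dots,\ell_i$ in turn so that
$$\phi_{\ell_j}(\ell_{j+1}\cdots\ell_kA_{i-k+j})\ne0\qquad\text{for all } j\le k.$$
For $j=k$ this is automatic. For $j<k$, the previous step and the equality $A_{i-k+j+1}=S_1A_{i-k+j}$ show that the unsuitable $\ell_k$ form a proper subspace of $S_1$. So a general $\ell_k$ works.

Taking $k=i$, we find $u_j\in\ell_{j+1}\cdots\ell_iA_j$ with $\phi_{\ell_j}(u_j)\ne0$. Also $\phi_{\ell_k}(u_j)=0$ for $k>j$, since $\ell_k$ divides $u_j$. Hence $u_0,\dots,u_i$ are linearly independent in $A_i$, a contradiction.
\end{proof}

\begin{prop}\label{drop}
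Let $j\ge1$ and $\ell\in S_1$. Suppose that $A_j=\ell A_{j-1}\ne0$ and that $J_j$ has no common zero in $\PP^r$. Then $\dim A_{j+1}<\dim A_j$.
\end{prop}
\begin{proof}
Multiplication by $\ell$ maps $A_j$ onto $A_{j+1}$. Suppose that it is bijective. For $x\in S_1$ define $T_x\in\mathrm{End}(A_j)$ by $\ell\,T_xu=xu$. Then $T_x(\ell v)=xv$ for $v\in A_{j-1}$, so $\ell\,T_yT_x(\ell v)=xyv$. This is symmetric in $x$ and $y$, so the $T_x$ commute.

Their transposes therefore have a common eigenvector $\phi\ne0$. Its eigenvalue is linear in $x$ and equals $1$ at $x=\ell$, so it is $x(p)$ for some nonzero $p\in\FF^{r+1}$. Thus $\phi(xv)=x(p)\phi(\ell v)$. Replacing the factors of a monomial by $\ell$ one at a time, we get
$$\phi(f)=f(p)\,\phi(\ell^j)\qquad\text{for all }f\in S_j.$$
Since $\phi\ne0$, we have $\phi(\ell^j)\ne0$. So $p$ is a common zero of $J_j$, a contradiction.
\end{proof}

\begin{prop}\label{cone}
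Let $\Gamma\subseteq\PP^r$ be an irreducible curve of degree $s$, and let $Y$ be a finite set disjoint from $\Gamma$. Then $H_\Gamma\ge P_s$, and some $g\in S_s$ vanishes on $\Gamma$ but at no point of $Y$.
\end{prop}
\begin{proof}
Fix a smooth point $q\in\Gamma$. The cones over $\Gamma$ with vertex in $Y\cup\{q\}$ have dimension at most $2$, so a general linear space of codimension $3$ misses them. Let $\pi$ be the projection to $\PP^2$ from this space (the identity if $r=2$). Then $\pi(Y)$ misses $\pi(\Gamma)$, and the fibre of the finite map $\pi|_\Gamma$ through $q$ is a single reduced point. So $\pi|_\Gamma$ is birational onto a plane curve of degree $s$. The coordinate ring of that curve embeds in that of $\Gamma$, and its equation pulls back to the required $g$.
\end{proof}

\begin{prop}\label{hilb}
Let $e\ge1$. Suppose that $Z$ is $CB(d)$ and lies on no curve of degree less than $e$. Then $H_Z(t)\ge P_e(t)$ for all $t\le d-e+2$.
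\end{prop}
\begin{proof}
We induct on $e$, for all integers $d$ and $t$ at once. Note that $Z$ is nonempty and that we may assume $t\ge0$. Let $B\supseteq Z$ be the common zero locus of $I(Z)_t$.

\emph{Case 1: $B$ is infinite.} Then $B$ contains an irreducible curve $\Gamma$, say of degree $s$, so $I(Z)_t\subseteq I(\Gamma)_t$. If $s\ge e$, then $H_Z(t)\ge H_\Gamma(t)\ge P_s(t)\ge P_e(t)$. This covers the case $e=1$.

If $s<e$, let $Y=Z\setminus\Gamma$ and take $g$ from Proposition \ref{cone}. For any form $u$, the points of $Z$ where $gu$ is nonzero are exactly the points of $Y$ where $u$ is nonzero. It follows that $Y$ is $CB(d-s)$, and that multiplication by $g$ embeds $S_{t-s}/I(Y)_{t-s}$ in $I(\Gamma)_t/I(Z)_t$. Moreover, $Y$ lies on no curve of degree less than $e-s$, and $t-s\le(d-s)-(e-s)+2$. By induction and (\ref{add}),
$$H_Z(t)\ge H_\Gamma(t)+H_Y(t-s)\ge P_s(t)+P_{e-s}(t-s)=P_e(t).$$

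\emph{Case 2: $B$ is finite.} Choose a linear form $x$ with no zero on $B$. Put $J=I(Z)+(x)$, $A=S/J$ and $h_i=\dim A_i$. Since $x$ is a nonzerodivisor modulo $I(Z)$, we have $h_i=H_Z(i)-H_Z(i-1)$. Also $h_{d+1}\ne0$. Otherwise $H_Z$ would be constant from degree $d$ on, giving $H_Z(d)=|Z|$, which contradicts $CB(d)$.

Suppose that $H_Z(t)<P_e(t)$. Then $h_i<\min(i+1,e)$ for some $i\le t$, and $i\ge1$ because $h_0=1$. Proposition \ref{linear} gives $\ell$ with $A_j=\ell A_{j-1}$ for $j=i$, and hence for all $j\ge i$. In particular $h_t\le h_i\le e-1$.

For $j\ge t$ the space $J_j$ has no common zero. By Proposition \ref{drop}, the sequence $h_t,h_{t+1},\dots$ decreases strictly until it reaches $0$. So $h_j=0$ for all $j\ge t+e-1$. This includes $j=d+1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\{e,\,d-e+3\}=\{a,b\}$ with $a\le b$. The hypothesis $|Z|<ab$ forces $a\ge1$. Suppose that $Z$ lies on no curve of degree less than $a$. Proposition \ref{hilb} then applies in all degrees up to $d-a+2=b-1$. Since $(a-2)+(b-1)=d$, Proposition \ref{dual} gives
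$$|Z|\ge P_a(a-2)+P_a(b-1)=\binom a2+\left(ab-\binom a2\right)=ab,$$
a contradiction. So $Z$ lies on a curve of degree less than $a\le e$.
\end{proof}

\section{Proof of Theorem \ref{rate}}

As in \cite{B}, we feed the Cayley-Bacharach theorem into the sieve of Vakil and Wood. The two propositions below are geometric, so we prove them over an algebraic closure.

Fix $c\ge2$ such that $\LL^j$ is very ample for all $j\ge c$, and embed $X$ in $\PP^r$ by $\LL^c$. Write $m=m(d)$ and $\delta=\lfloor d/c\rfloor-1$, and let $\rho_t(Z)$ be the rank of $S_t$ on $1$-jets of $X$ along $Z$. Multiplying by a section of $\LL^{d-c\delta}$ with no zero on $Z$ shows that $\rho(Z)\ge\rho_\delta(Z)$. We write $O(1)$ for a quantity bounded in terms of $X$ and $\LL$.

Let $\Gamma\subseteq X$ be an irreducible curve of degree $s=O(1)$. The restriction of $V$ to $\Gamma$ has dimension at most $ds/c+1$, and it surjects onto the functions on $m$ doubled smooth points. Hence
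\begin{equation}\label{m}
2m\le s\delta+O(1).
\end{equation}

\begin{prop}\label{oncurve}
For $\Gamma$ as above, a set $Y\subseteq\Gamma$ of $y$ points satisfies
$$\rho_t(Y)\ge\min(2y,st)+(n-1)\min(y,st)-O(1).$$
\end{prop}
\begin{proof}
An effective divisor of degree $w$ on the smooth locus of $\Gamma$ imposes at least $\min(w,st)-O(1)$ conditions on $S_t$. Indeed, after we add $\max(0,st+1-w)$ points, it imposes $H_\Gamma(t)\ge st-O(1)$ conditions, by B\'ezout's theorem and Proposition \ref{cone}.

In the proof of Proposition \ref{cone}, the centre may also be chosen to miss any given plane through the tangent line at $q$. Then $dg_q$ is nonzero on that plane. So there are $g_1,\dots,g_{n-1}\in I(\Gamma)_s$ whose differentials on $X$ are independent at $q$. Applying B\'ezout's theorem to a Jacobian minor, we see that they are independent at all but $O(1)$ points of $\Gamma$. Remove the exceptional points from $Y$; the remaining ones are smooth on $\Gamma$.

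Restriction to the divisor $2Y$ on $\Gamma$ has rank at least $\min(2y,st)-O(1)$. The forms $\sum u_ig_i$ with $u_i\in S_{t-s}$ lie in its kernel, and their jets along $Y$ span a space of dimension $(n-1)H_Y(t-s)$. Adding the two contributions gives the bound.
\end{proof}

\begin{prop}\label{strata}
Let $d\gg0$, $k\le nm+1$ and $\rho<(n+1)k$. The sets $Z\subseteq X$ of $k$ points with $\rho(Z)=\rho$ form a family of dimension at most $\rho-nm+O(1)$.
\end{prop}
\begin{proof}
By (\ref{m}), $k\le K\delta$ for a constant integer $K$. We remove curves from $Z$ one at a time. Having removed $\Gamma_1,\dots,\Gamma_j$, of degrees $s_1,\dots,s_j$, let $R$ be what remains. Put $\delta_j=\delta-2\sum_{i\le j}s_i$ and $t=\lfloor(\delta_j-1)/2\rfloor$, and assume inductively that $\sum_{i\le j}s_i\le5K$.

If $H_R(t)=|R|$, we stop. Otherwise a minimal subset $R'\subseteq R$ with $H_{R'}(t)<|R'|$ is $CB(t)$. Let $e$ be the least degree of a curve containing $R'$. Theorem \ref{main} shows first that $e=O(1)$, and then that $|R'|\ge e(t-e+3)$. So some component $\Gamma_{j+1}$ of this curve contains at least $s_{j+1}(t-e+3)\ge s_{j+1}\delta/5$ points of $R$. This preserves the inductive assumption, and $\Gamma_{j+1}\subseteq X$ by B\'ezout's theorem.

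The process ends after $l\le5K$ steps with $Z=Y_1\sqcup\dots\sqcup Y_l\sqcup R$, where $Y_j\subseteq\Gamma_j$ has $y_j\ge s_j\delta/2-O(1)$ points. For each point of $R$, some form of degree $t$ is nonzero there and zero on the rest of $R$. Multiplying the squares of these forms by linear forms shows that $\rho_{\delta_l}(R)=(n+1)|R|$. In particular $l\ge1$, since $\rho<(n+1)k$.

Proposition \ref{cone} gives a form of degree $s_j$ vanishing on $\Gamma_j$ and at no point of $Y_{j+1}\cup\dots\cup Y_l\cup R$. Multiplying successively by the squares of these forms, and using Proposition \ref{oncurve}, we obtain
$$\rho\ge\sum_j\rho_{\delta_{j-1}}(Y_j)+(n+1)|R|\ge\sum_j\bigl(s_j\delta+(n-1)\min(y_j,s_j\delta)\bigr)+(n+1)|R|-O(1).$$
Curves of bounded degree form a bounded family. So for each of the finitely many choices of $(s_j,y_j)_j$, the sets $Z$ vary in dimension at most $\sum y_j+n|R|+O(1)$. The difference between $\rho$ and this dimension is at least
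$$\sum_{j=1}^l\min\bigl(s_j\delta+(n-2)y_j,\ ns_j\delta-y_j\bigr)-O(1).$$
The second entry of each minimum is at least $nm-O(1)$, by (\ref{m}) and $y_j\le nm+1$. So is the first: it equals the second if $n=1$, and it is at least $ns_j\delta/2-O(1)$ if $n\ge2$. As $1\le l\le5K$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
For a possibly empty sequence $\lambda=(\lambda_1,\dots,\lambda_h)$ of positive integers, put $|\lambda|=\sum\lambda_i$ and $\|\lambda\|=h$. Let $w_\lambda$ parametrize $h$-tuples of disjoint subsets of $X$ of sizes $\lambda_i$. By Proposition 3.7 of \cite{VW},
\begin{equation}\label{zeta}
\zeta_X(n+1)^{-1}=\sum_\lambda(-1)^{\|\lambda\|}[w_\lambda]\Lb^{-(n+1)|\lambda|}.
\end{equation}
Put $N=nm$. Let $W_\lambda\subseteq V\times w_\lambda$ consist of the pairs in which the section is singular at all the marked points. Let $W_\lambda^=$ be the part where it has no other singular point, and $W_\lambda^>$ the part where it has more than $N$ singular points. For $|\lambda|\le N$ we have
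$$[W_\lambda]-[W_\lambda^>]=[W_\lambda^=]+\sum_{j=1}^{N-|\lambda|}[W^=_{(\lambda,j)}].$$
The alternating sum telescopes, as in \cite{VW}, to
$$[U]=\sum_{|\lambda|\le N}(-1)^{\|\lambda\|}\bigl([W_\lambda]-[W_\lambda^>]\bigr).$$

Over the locus in $w_\lambda$ where the jet map has rank $\rho$, the space $W_\lambda$ is a vector bundle of rank $\dim V-\rho$. So by Proposition \ref{strata}, for $|\lambda|\le N+1$,
$$[W_\lambda]\Lb^{-\dim V}=[w_\lambda]\Lb^{-(n+1)|\lambda|}\quad\text{up to dimension }-N+O(1).$$
The same stratification gives $\dim W_\mu\le\dim V-N+O(1)$ when $|\mu|=N+1$. Each $W_\lambda^>$ is the image of such a $W_\mu$, so it satisfies the same bound. Finally, the terms of (\ref{zeta}) with $|\lambda|>N$ have dimension less than $-N$. This proves the theorem.
\end{proof}

\end{document}
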